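# Optimal bounds on Feynman scaling of leading neutrons at arbitrary gluon saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how far gluon saturation can change the energy dependence of leading neutron spectra in $ep$ collisions. This question has so far been addressed by comparing individual fits of the dipole model. We determine the exact range of Feynman scaling violation over all eikonal dipole models whose opacities are positive sums of Regge powers, for any saturation strength, transverse profile and fluctuations. With pion–proton universality, the violation is of second order in the Regge power. A differential version covers DGLAP evolution. For a common Regge power we then drop universality and include neutron absorption to all orders. The violation has optimal bounds set by the absorptive factor and by the diffractive fractions of tagged and inclusive events. When the opacity doubles, as it does over the range measured by H1, we obtain an exact sum rule. Finally, we classify the cross sections for which scaling is exact.

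**Keywords:** Feynman scaling, Leading neutrons, Saturation, Diffraction

## 1. Introduction

Inclusive and diffractive scattering at small $x$ have a common description in the colour dipole model [1,2]. The model also applies to events with a neutron carrying a large fraction $x_L$ of the proton momentum, where the dipole scatters on a virtual pion [3]. H1 found that the rate of such events, normalised to the inclusive rate, is consistent with a constant for $70<W<245$ GeV [4]. This is Feynman scaling [5].

Carvalho, Gonçalves, Spiering and Navarra attributed the scaling to saturation [6], and found that it survives absorptive corrections [7]. Kumar and Toll [8] showed that it holds in both the saturated bSat model and the linear bNonSat model, and concluded that it is unrelated to saturation. They assumed that the pion and proton cross sections are proportional and that absorption is independent of energy. Kumar later fitted the pion separately and observed geometric scaling [9]. Recent analyses use leading neutrons to study pion parton distributions [10].

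These conclusions rest on particular parametrisations. They do not say whether a more strongly saturated model, or a pion unlike the proton, could break the scaling. Model-independent dipole bounds are known for ratios of structure functions at fixed energy [11], and absorption has been related to diffraction at the level of double scattering [12]. To our knowledge, neither approach has given bounds on Feynman scaling.

Here we obtain such bounds, with optimal constants. Theorem 1 turns the finding of Ref. [8] into a statement valid at any opacity. Theorem 2 removes the two assumptions of Ref. [8] for models with a common Regge power. Theorem 3 identifies when scaling is exact.

Section 2 sets up the cross sections. Section 3 contains the results and their proofs, and Section 4 discusses their scope. All quoted bounds are evaluations of closed formulas; no fit is performed.

## 2. Leading neutrons in the dipole model

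### 2.1 The leading neutron fraction

We fix $Q^2$ and write $Y=\ln(1/x)$. The total cross section on a hadron $h=p,\pi$ is

$$
\sigma_h(Y)=2\int d\mu_h(\xi)\,N_h,\qquad N_h=1-e^{-\Omega_h(\xi,Y)} .\tag{1}
$$

The label $\xi$ collects the flavour, polarisation, momentum fraction and size of the dipole, the impact parameter, and any event-by-event geometry. The measure $d\mu_h\ge0$ includes the squared photon wave function and does not depend on $Y$. In bSat the opacity is $\Omega=F(x,r^2)T(\mathbf b)$.

We allow *black* components, with $\Omega=\infty$. We also allow *transparent* ones, defined by $\Omega\to\epsilon\Omega$, $d\mu\to d\mu/\epsilon$ and $\epsilon\to0$. A linear model such as bNonSat is purely transparent. All cross sections are assumed finite.

The pion is probed at $\hat x=x/(1-x_L)$, that is, at rapidity $Y-\delta$ with $\delta=-\ln(1-x_L)$. In one-pion exchange,

$$
\Sigma(Y)\equiv\frac{d\sigma^{\gamma^*p\to Xn}}{dx_L}=\mathcal K\,\Gamma(x_L)\,\sigma_\pi(Y-\delta),\tag{2}
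$$

where $\Gamma$ is the integrated pion flux and $\mathcal K$ the absorptive factor. We measure scaling violation over a rapidity step $\Delta\simeq2\ln(W_2/W_1)>0$ by

$$
V=\frac{f(Y+\Delta)}{f(Y)},\qquad f=\frac{\Sigma}{\sigma_p}.\tag{3}
$$

Feynman scaling means $V=1$. The flux $\Gamma$ cancels in $V$.

### 2.2 The energy dependence of the dipole cross section

Let $u=e^{\lambda Y}$ with $\lambda>0$. We call a non-zero cross section *admissible* if

$$
\sigma(u)=\sigma_0+\sigma_1u+\int_0^\infty m(d\omega)\,n(\omega u),\qquad n(w)=1-e^{-w},\tag{4}
$$

with $\sigma_0,\sigma_1,m\ge0$. These are the Bernstein functions. We use three standard facts [13, Ch. 3]:

- the representation (4) is unique;
- the class contains $u^\theta$ for $0\le\theta\le1$;
- it is closed under positive sums, composition and pointwise limits.

Hence (1) is admissible whenever each $\Omega(\xi,Y)$ is a positive sum of powers $e^{\lambda'Y}$ with $0\le\lambda'\le\lambda$. The coefficients and powers may depend arbitrarily on $\xi$. This includes the GBW model [1], soft-plus-hard Pomeron models, hot-spot fluctuations and the linearisations of all these. It also includes the unitarisation $\Omega/(1+\Omega)$. DGLAP evolution is treated separately in Section 3.2.

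The class also contains solutions of the Balitsky–Kovchegov (BK) equation that grow out of a dilute Pomeron. With an ultraviolet cutoff on the kernel, the solution starting from $S=e^{-\Omega_0}$ at $Y_0$ is

$$
S(Y)=\mathbb E\,e^{-\sum_i\Omega_0(d_i)},
$$

where the $d_i$ are the dipoles of Mueller's cascade after rapidity $Y-Y_0$ [14]. Take $\Omega_0=e^{\lambda Y_0}\phi$, where $\phi\ge0$ is an eigenfunction of the linearised kernel with eigenvalue $\lambda$. Then $M_y=e^{-\lambda y}\sum_i\phi(d_i)$ is a non-negative martingale, so it has a limit $M$. As $Y_0\to-\infty$, bounded convergence gives $S\to\mathbb E\,e^{-uM}$. When $M$ is not identically zero, the cross section is admissible. This is the standard martingale construction of travelling waves [15].

We state pion–proton universality in the form

$$
\sigma_\pi(u)=A\,\sigma_p(\kappa u).\tag{5}
$$

Ref. [8] takes $\kappa=1$ and $A=R_q$. Other values of $\kappa$ describe a pion with its own saturation scale. For a Gaussian profile of width $B$,

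$$
\int d^2\mathbf b\,\big(1-e^{-FT(\mathbf b)}\big)=2\pi B\,\mathrm{Ein}\Big(\frac{F}{2\pi B}\Big),\qquad \mathrm{Ein}(w)=\int_0^w n(t)\frac{dt}{t}.\tag{6}
$$

Thus, if $F\propto u$, a pion with $R_g$ times the proton's gluon density obeys (5) with $A=B_\pi/B_p$ and $\kappa=R_gB_p/B_\pi$.

### 2.3 Absorption and diffraction

In the Good–Walker picture [16], the diffractive cross section, including target dissociation, is $\sigma_D=\int d\mu_p\,N_p^2$.

For tagged events, let $s=e^{-\eta}$ be the probability that the neutron survives the passage of the dipole. The dipole interacts with the pion inelastically with probability $2N_\pi-N_\pi^2$, and diffractively with probability $N_\pi^2$. After integration over the neutron transverse momentum,

$$
\Sigma=2\int d\nu\,N_\pi s,\qquad \Sigma_D=\int d\nu\,N_\pi^2s,\qquad \mathcal K=\frac{\int d\nu\,N_\pi s}{\int d\nu\,N_\pi}.\tag{7}
$$

The energy-independent measure $d\nu\ge0$ includes the flux and the distribution of pion–neutron separations. Equation (7) is the eikonal form of the absorptive correction of Refs. [7,17]. It neglects dissociation driven by a difference between the dipole–neutron and dipole–proton amplitudes.

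The inclusive and tagged diffractive fractions are

$$
D_p=\sigma_D/\sigma_p,\qquad D_n=\Sigma_D/\Sigma .
$$

Both lie between $0$ and $1/2$.

## 3. Results

### 3.1 The range of scaling violation at any opacity

Define the logarithmic slope of $n$ and its derivative,

$$
\gamma(w)=\frac{wn'(w)}{n(w)}=\frac{w}{e^w-1},\qquad \dot\gamma\equiv w\frac{d\gamma}{dw}=-\gamma\,(w+\gamma-1)\le0 .
$$

The maximum of $-\dot\gamma$ is $C_0\simeq0.4125$, reached at $w\simeq1.86$.

**Theorem 1.** *Let $\sigma_p$ be admissible, let (5) hold, and let $\mathcal K$ be independent of energy. Put $\alpha=\lambda\delta-\ln\kappa$ and $\beta=\lambda\Delta$. For $\alpha\ge0$, the set of possible values of $V$ is exactly the interval $[V_-,V_+]$, where*

$$
V_-=\frac{\cosh^2\frac{\alpha-\beta}{4}}{\cosh^2\frac{\alpha+\beta}{4}},\qquad
V_+=\max_{w>0}\frac{n(we^\alpha)\,n(we^\beta)}{n(w)\,n(we^{\alpha+\beta})}.\tag{8}
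$$

*In particular,*

$$
-\tfrac14\alpha\beta\le\ln V\le C_0\,\alpha\beta .\tag{9}
$$

*For $\alpha<0$ the same statements hold for $1/V$, with $\alpha$ replaced by $|\alpha|$.*

**Proof.** The case $\alpha=0$ is immediate. For $\alpha>0$, put $u_0=ue^{-\alpha}$ and $u_3=u_0e^{\alpha+\beta}$. Let $u_1\le u_2$ be the two numbers $u_0e^\alpha$ and $u_0e^\beta$. Writing $\sigma=\sigma_p$, Eqs. (2), (3) and (5) give

$$
V=\frac{\sigma(u_1)\sigma(u_2)}{\sigma(u_0)\sigma(u_3)}.\tag{10}
$$

For $\alpha<0$ one obtains the inverse of such a ratio, with $u_0=u$.

*Lower bound.* By (4), $\sigma$ is concave and non-decreasing, and $\sigma(u)/u$ is non-increasing. Its chord between $u_0$ and $u_3$ therefore has non-negative slope and intercept, and lies below $\sigma$ at $u_1$ and $u_2$. Replacing $\sigma$ by this chord gives, for some $z\in[0,\infty]$,

$$
V\ge\frac{(z+e^\alpha)(z+e^\beta)}{(z+1)(z+e^{\alpha+\beta})}
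=1-\frac{(e^\alpha-1)(e^\beta-1)}{z+z^{-1}e^{\alpha+\beta}+1+e^{\alpha+\beta}} .
$$

The minimum is at $z=e^{(\alpha+\beta)/2}$ and equals $V_-$. It is attained by $\sigma\propto z+u/u_0$.

*Upper bound.* We use a sign-change argument of the kind familiar from moment problems [18]. Assume $u_1<u_2$; the case of equality follows by continuity.

The ratio $\sigma(u_2)/\sigma(u_1)$ lies in $[1,u_2/u_1]$. It reaches an endpoint only if $\sigma$ is constant or proportional to $u$, and then $V=1$. Otherwise we can choose $a,w>0$ such that

$$
d(u)=\sigma(u)-a\,n(wu)
$$

vanishes at $u_1$ and $u_2$. This is possible because $n(wu_2)/n(wu_1)$ runs continuously from $u_2/u_1$ to $1$ as $w$ increases. The function

$$
\psi(u)=e^{wu}d'(u)=\sigma_1e^{wu}+\int m(d\omega)\,\omega\,e^{(w-\omega)u}-aw
$$

is convex. Since $d(0^+)=\sigma_0\ge0$ and $d(u_1)=0$, there is a point $z_1<u_1$ with $\psi(z_1)\le0$. By Rolle's theorem there is a point $z_2\in(u_1,u_2)$ with $\psi(z_2)=0$.

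Convexity now has two consequences:

- We have $\psi\ge0$ beyond $z_2$, so $d(u_3)\ge d(u_2)=0$.
- The set where $\psi\le0$ is an interval containing $u_1$. On $(0,u_1]$, therefore, $d$ can only rise and then fall. Its two end values are non-negative, so $d(u_0)\ge0$.

Replacing $\sigma$ by $a\,n(wu)$ thus leaves the numerator of (10) unchanged and does not increase the denominator. This proves $V\le V_+$, with equality for a single eikonal channel. Mixtures of the two extremal cross sections give every intermediate value.

Finally, the logarithm of the ratio defining $V_+$ is

$$
-\int_0^\alpha dy\int_0^\beta dy'\,\dot\gamma\big(we^{y+y'}\big)\le C_0\alpha\beta .
$$

The inequality $\tanh t\le t$ gives

$$
-\ln V_-=2\int_{|\alpha-\beta|/4}^{(\alpha+\beta)/4}\tanh t\,dt\le\frac{\alpha\beta}{4}.\qquad\blacksquare
$$

The cross section itself can grow by a factor $e^{\lambda\Delta}$. For $\kappa=1$, however, $\ln V$ is at most of order $\lambda^2\delta\Delta$, however strong the saturation. Take $\lambda=0.3$, $x_L=0.73$ and the full H1 range, so that $\alpha=0.393$ and $\beta=0.752$. Every admissible model then satisfies

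$$
0.929\le V\le1.130 ,
$$

while the opacity may more than double.

The theorem also shows what a violation could tell us. A linear model built from Regge powers has $\ln\sigma$ convex in $Y$, so $V\le1$ for $\kappa=1$. Linear models with the two powers $0$ and $\lambda$ already fill $[V_-,1]$. Under these assumptions, a falling neutron fraction cannot by itself signal saturation, whereas a rising one requires it.

**The shape of the spectrum.** For $x_L>x_L'$, the proton cross section cancels in $V(x_L)/V(x_L')$. So does any factor $\mathcal K(Y,Q^2)$ that is independent of $x_L$. What remains is (10) for $\sigma_\pi$, with

$$
\alpha=\lambda\ln\frac{1-x_L'}{1-x_L}.
$$

The bounds (8) therefore constrain the shape of the spectrum for any admissible pion, without universality.

### 3.2 DGLAP evolution

Now let $\ell=\ln\Omega$ have any smooth dependence on $Y$, and denote $Y$-derivatives by primes. Let $\langle\cdot\rangle$ be the average with weight proportional to $d\mu\,N$. We have

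$$
N'=N\gamma\ell',\qquad N''=N\big[(\gamma\ell')^2+\dot\gamma\,\ell'^2+\gamma\ell''\big],
$$

with $\gamma$ evaluated at $\Omega$. It follows that

$$
(\ln\sigma)''=\langle\gamma\ell''\rangle+\mathrm{Var}(\gamma\ell')+\langle\dot\gamma\,\ell'^2\rangle .\tag{11}
$$

For $\sigma_\pi\propto\sigma_p$ and constant $\mathcal K$,

$$
\ln V=-\int_0^\delta dy\int_0^\Delta dy'\,(\ln\sigma_p)''(Y-\delta+y+y').\tag{12}
$$

Suppose that $0\le\ell'\le\lambda$ and $-\varepsilon_-\le\ell''\le\varepsilon_+$ on this interval, with $\varepsilon_\pm\ge0$. Since $0\le\gamma\le1$, the variance in (11) lies in $[0,\lambda^2/4]$. Hence

$$
-\big(\tfrac14\lambda^2+\varepsilon_+\big)\delta\Delta\le\ln V\le\big(C_0\lambda^2+\varepsilon_-\big)\delta\Delta .\tag{13}
$$

The terms $\varepsilon_\pm$ come from the curvature of the gluon density itself. Through $\varepsilon_-$, linear DGLAP evolution can also produce $V>1$.

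For the Gaussian profile of bSat we first integrate over $\mathbf b$ using (6). This replaces $\gamma$ by $\gamma_1=n/\mathrm{Ein}$, which is the average of $\gamma$ over $(0,w)$ with weight $n(t)\,dt/t$. As $\gamma$ decreases, $\gamma\le\gamma_1\le1$ and

$$
\dot\gamma_1=\gamma_1(\gamma-\gamma_1)\le0 .
$$

The maximum of $-\dot\gamma_1$ is $C_1\simeq0.230$, at $w\simeq2.6$, and $C_1$ replaces $C_0$ in (13).

Equation (11) needs no uniform bound on $\ell'$, so it applies to bSat with its full DGLAP evolution. Only the last term has no counterpart in a linear model. Its contribution to $\ln V$ lies between $0$ and $C_1\delta\Delta\max_Y\langle\ell'^2\rangle$. For a root-mean-square slope of $0.3$ and the kinematics above, this is at most about $7\%$, for any normalisation of the gluon density.

### 3.3 An arbitrary pion, with absorption

We now drop (5) and let absorption depend on energy through (7). We assume that $\Omega_p$, $\Omega_\pi$ and $\eta$ are all multiplied by a common factor $G=e^{\lambda\Delta}>1$. No relation is assumed between the geometries or opacities of the three hadrons.

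Let $p=2D_p$, $q=2D_n$ and $\mathcal K$ be taken at the lower energy, with $0<p,q<1$. Define

$$
h_G(N)=\frac{1-(1-N)^G}{N},\qquad c_G(N)=G-(G-1)N .
$$

With $k=q+(1-q)G^{1/G}$, also define

$$
L_G(q,\mathcal K)=
\begin{cases}
\mathcal K^{G-1}k^G, & \mathcal Kk\le1,\\[2pt]
q+G(1-q)^G(\mathcal K^{-1}-q)^{1-G}, & \mathcal Kk\ge1 .
\end{cases}\tag{14}
$$

Finally, let $E_G(N,v)$ be the lower convex envelope of $h_G(N)\,v^{1-G}$ on $0\le N\le1$, $v\ge1$.

**Theorem 2.** *For given $G$, $D_p$, $D_n$ and $\mathcal K$, the optimal bounds on $V$ are:*

| Growth factor | Lower bound | Upper bound |
|---|---|---|
| $1<G\le2$ | $L_G(q,\mathcal K)/h_G(p)$ | $h_G(q)/c_G(p)$ |
| $2<G<3$ | $E_G(q,1/\mathcal K)/c_G(p)$ | $c_G(q)/h_G(p)$ |
| $G\ge3$ | $\mathcal K^{G-1}h_G(q)/c_G(p)$ | $c_G(q)/h_G(p)$ |

*For $G=2$ the following sum rule and bound hold:*

$$
V=\mathcal S\,\frac{1-D_n}{1-D_p},\qquad \mathcal K(Y+\Delta)\le\mathcal S^2 .\tag{15}
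$$

*Here $\mathcal S\le1$ is the mean of $s$ over non-diffractive tagged events at the lower energy.*

**Proof.** Let $\langle\cdot\rangle_p$ and $\langle\cdot\rangle_n$ be averages with weights proportional to $d\mu_p\,N_p$ and $d\nu\,N_\pi s$. Put $v=1/s\ge1$. Then

$$
\langle N\rangle_p=p,\qquad\langle N\rangle_n=q,\qquad\langle v\rangle_n\le1/\mathcal K .\tag{16}
$$

The last relation is an inequality because configurations with $s=0$ contribute only to the denominator of $\mathcal K$.

Conversely, any pair of probability distributions obeying (16) is realised by a model. Take $d\mu_p\propto dP_p/N$ and $d\nu\propto v\,dP_n/N$, and add a component with $s=0$ to reach the given $\mathcal K$.

The energy step sends $N\to1-(1-N)^G$ and $s\to s^G$. Therefore

$$
V=\frac{A_n}{A_p},\qquad A_p=\langle h_G(N)\rangle_p,\qquad A_n=\langle h_G(N)\,v^{1-G}\rangle_n ,\tag{17}
$$

and the two factors can be optimised independently.

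*The denominator and the upper bound.* The representation

$$
h_G(N)=G\int_0^1(1-tN)^{G-1}dt\tag{18}
$$

shows that $h_G$ is concave for $1<G\le2$ and convex for $G\ge2$. Its chord on $[0,1]$ is $c_G$. Hence $A_p$ lies between $h_G(p)$ and $c_G(p)$. The first value is attained by constant $N$, and the second by $N\in\{0,1\}$.

Since $v\ge1$, the same argument gives $A_n\le\max\{h_G(q),c_G(q)\}$. Equality is reached when $s$ takes only the values $0$ and $1$.

*The lower bound.* By the definition of the convex envelope, and because the integrand decreases with $v$, the infimum of $A_n$ under (16) is $E_G(q,1/\mathcal K)$. It remains to evaluate this for $G\le2$ and $G\ge3$.

For $G\le2$ we use $h_G\ge N+G(1-N)$. Jensen's inequality, applied with the weights $N$ and $1-N$, gives

$$
A_n\ge q\,v_1^{1-G}+G(1-q)\,v_0^{1-G},\qquad v_1=\frac{\langle Nv\rangle_n}{q},\quad v_0=\frac{\langle(1-N)v\rangle_n}{1-q}.
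$$

Equality holds for one black and one transparent component. We minimise this convex function subject to $v_0,v_1\ge1$ and $qv_1+(1-q)v_0=1/\mathcal K$. The stationary point is $v_0=G^{1/G}v_1$ with $v_1=1/(\mathcal Kk)$. It is allowed when $\mathcal Kk\le1$; otherwise the minimum is at $v_1=1$. The two cases give (14).

For $G\ge3$ we first show that $h_G^{1/G}$ is convex. Substitute $X=t/(1-tN)$ in (18) and its derivatives, and put

$$
I_j=\int_0^{1/(1-N)}X^j(1+NX)^{-G-1}dX .
$$

Then

$$
h_G=GI_0,\qquad h_G'=-G(G-1)I_1,\qquad h_G''=G(G-1)(G-2)I_2 .
$$

Convexity of $h_G^{1/G}$ is therefore equivalent to

$$
G(G-2)\,I_0I_2\ge(G-1)^2I_1^2 .\tag{19}
$$

The weight in $I_j$ is non-increasing, so it is a positive mixture of uniform weights on intervals $[0,Z]$. Thus $I_j=\int Z^{j+1}d\tau(Z)/(j+1)$ for a positive measure $\tau$. The Cauchy–Schwarz inequality gives $I_0I_2\ge\frac43I_1^2$, which implies (19) for $G\ge3$.

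Hölder's and Jensen's inequalities now yield

$$
h_G(q)^{1/G}\le\big\langle h_G^{1/G}\big\rangle_n\le A_n^{1/G}\,\langle v\rangle_n^{(G-1)/G}.
$$

Hence $A_n\ge\mathcal K^{G-1}h_G(q)$, with equality for $N=q$ and $s=\mathcal K$.

*The sum rule.* For $G=2$ we have $h_2=2-N$, so $A_p=2(1-D_p)$. Put

$$
J_j=\int d\nu\,(2N_\pi-N_\pi^2)\,s^j .
$$

Then $J_1=\Sigma(1-D_n)$, $\mathcal S=J_2/J_1$ and $\Sigma(Y+\Delta)=2J_2$. This gives the first relation in (15). Finally, $J_1^2\le J_0J_2$ implies $\mathcal K(Y+\Delta)=J_2/J_0\le\mathcal S^2$. $\blacksquare$

The value of $A_p$ at $G=2$ is the familiar eikonal relation between the inelastic cross section and the total one at doubled opacity. Its use in (15) is well matched to HERA. With the GBW power $\lambda=0.277$ [1], the H1 range gives $G=(245/70)^{2\lambda}=2.00$.

ZEUS finds a diffractive fraction of $9.6\%$ at $Q^2=27$ GeV$^2$, approximately independent of $W$ [19]. Taking $D_p=0.10$ as an illustration, we obtain three consequences.

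- For any pion and any absorption, $V\le1/(1-D_p)=1.11$.
- With constant absorption, $\mathcal K$ cancels and the theorem applies with $\mathcal K=1$. Any $D_n$ between $0.05$ and $0.15$ then gives $0.94<V<1.06$. Approximate scaling therefore does not require universality.
- With eikonal absorption and $D_n=D_p$, the optimal range is $0.891\le V\le1$ for $\mathcal K=0.9$, and $0.788\le V\le1$ for $\mathcal K=0.8$. Absorption can therefore lower $V$ by more than Theorem 1 allows for saturation of the pion and proton.

Equation (15) also gives an upper limit on the absorptive factor that needs neither the flux nor $F_2^\pi$:

$$
\mathcal K(Y+\Delta)\le\Big[V\,\frac{1-D_p}{1-D_n}\Big]^2 .\tag{20}
$$

ZEUS found rapidity gaps about half as often in neutron-tagged events as in all events [20]. The values $D_n=0.05$, $D_p=0.10$ and $V=1$ would give $\mathcal K\le0.90$. This is only indicative. The measurements use different selections, and their uncertainties are too large to establish the effect.

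If universality with $\kappa=1$ is restored and absorption is constant, then $D_n(Y)=D_p(Y-\delta)$. This follows from $\sigma_D(u)=\sigma(u)-\frac12\sigma(2u)$. The sum rule becomes

$$
V=\frac{1-D_p(Y-\delta)}{1-D_p(Y)}\qquad(G=2).\tag{21}
$$

In this class of models, two HERA observations are thus linked: a diffractive fraction that is independent of energy implies Feynman scaling over a doubling step.

### 3.4 When scaling is exact

**Theorem 3.** *Let $\sigma_p$ and $\sigma_\pi$ be admissible, with no relation assumed between them, and let $\mathcal K$ be independent of energy. Then $\partial_Yf=0$ on an open region of the $(Y,x_L)$ plane if and only if*

$$
\sigma_\pi\propto\sigma_p\propto u^\theta,\qquad0\le\theta\le1 .
$$

*Suppose further that $\Omega\propto u$ and that the single-scattering cross section $2\int d\mu_p\,\Omega_p$ is finite. Then exact scaling requires the model to be linear.*

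**Proof.** The slopes $e_h(u)=u\sigma_h'(u)/\sigma_h(u)$ are analytic for $u>0$. Scaling means

$$
e_\pi(ue^{-\lambda\delta})=e_p(u)
$$

on the region. Varying $\delta$ at fixed $u$ shows that $e_\pi$ is constant on an interval, and hence everywhere. Then $e_p$ equals the same constant $\theta$. Equation (4) requires $0\le\theta\le1$. The converse is immediate.

Under the further assumption, $\sigma_p(u)/u$ has a finite non-zero limit as $u\to0$, which forces $\theta=1$. Uniqueness of (4) then gives $\sigma_0=0$ and $m=0$ for both targets. $\blacksquare$

For $\Omega\propto u$, the measure $m$ is the distribution of opacities, and there are exactly three ways to obtain exact scaling:

- a linear target, $\theta=1$;
- a black target, $\theta=0$, which is the limit invoked in Ref. [6];
- a scale-free distribution $m(d\omega)\propto\omega^{-1-\theta}d\omega$, with $0<\theta<1$.

The proportionality assumed in Ref. [8] is necessary in all three cases. In a model with a finite single-scattering limit, any finite amount of saturation breaks exact scaling. Theorem 1 limits how much.

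## 4. Conclusions and Discussion

We have determined how large the violation of Feynman scaling can be in eikonal dipole models with Regge energy dependence. Under the assumptions of Ref. [8], the exact range is (8), whatever the profile, fluctuations or saturation strength. For DGLAP evolution, Eqs. (11)–(13) separate and bound the non-linear term. Approximate scaling in both saturated and linear models is therefore a general property, and does not depend on the two fits in which it was found.

For a common Regge power, universality can be replaced by a measurement of two diffractive fractions, and absorption can be included to all orders. The sum rule (15) then identifies the multiple-scattering effect that the neutron fraction can reveal: the survival probability of the neutron. Measuring tagged and inclusive rapidity-gap fractions together with the neutron yield at two energies, for example at the EIC, would test it.

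Our results assume one-pion exchange and so apply at large $x_L$. Theorem 2 requires a common growth factor, which holds in GBW-type models but only approximately in bSat. When absorption is included, it also requires integration over the neutron transverse momentum. Its lower bound for $2<G<3$ is optimal but not in closed form. The finite-step bounds (8) are not claimed for the bCGC parametrisation or for BK solutions with arbitrary initial conditions, although the identity (11) holds for those amplitudes too. Exclusive vector meson production is not treated here.
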